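\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\gl{\mathfrak{gl}}
\newcommand\sm{{\mathsf m}}
\newcommand\sn{{\mathsf n}}
\newcommand\Ga{\Gamma}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem*{maintheorem}{Main Theorem}

\begin{document}

\title[Walks of tableaux and non-critical modules]{Walks of tableaux and non-critical Gelfand-Tsetlin $\mathfrak{gl}_n$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Futorny, Grantcharov and Ramirez: an irreducible non-critical Gelfand-Tsetlin $\gl_n$-module is tame, and it is determined, among such modules, by any one ideal in its support. The proof rests on classical facts about finite-dimensional modules and on the Nullstellensatz.
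\end{abstract}

\maketitle

\section{Introduction}

The Gelfand-Tsetlin bases \cite{GT} of the finite-dimensional irreducible $\gl_n$-modules diagonalize a commutative subalgebra $\Ga$ of $U=U(\gl_n)$, the \emph{Gelfand-Tsetlin subalgebra}. The modules on which $\Ga$ acts locally finitely are called Gelfand-Tsetlin modules. For their general theory see \cite{DFO}, \cite{Ovs}, \cite{FO2}, \cite{EMV}, \cite{Ha}, \cite{We}.

Fix $n\ge2$ and let $T_n(\C)$ be the space of \emph{tableaux} $L=(l_{mi})_{1\le i\le m\le n}$ with complex entries. The $m$-th row of $L$ is $(l_{m1},\dots,l_{mm})$. Each tableau defines a maximal ideal $\sm_L$ of $\Ga$. Two entries in the same row $m\le n-1$ form a \emph{singular pair} if their difference is an integer. We call $L$ and $\sm_L$ \emph{generic} if there is no singular pair, \emph{$1$-singular} if there is exactly one, and \emph{critical} if some singular pair consists of equal entries. A Gelfand-Tsetlin module is \emph{non-critical} if its support contains no critical ideal. Note that this puts no condition on the $n$-th row.

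A generic ideal lies in the support of exactly one irreducible module \cite{DFO}, and an arbitrary maximal ideal lies in the support of finitely many \cite{Ovs}. Futorny, Grantcharov and Ramirez attached a module $V(L)$ to each $1$-singular tableau \cite{FGR1}, and conjectured that every irreducible $1$-singular module is a subquotient of some $V(L)$. In \cite{FGR2} they derived the conjecture from the following result, of which we give a new proof.

\begin{maintheorem}
Let $V$ and $W$ be irreducible non-critical Gelfand-Tsetlin $\gl_n$-modules.
\begin{itemize}
\item[(i)] We have $\dim V_{\sm}\le1$ for every maximal ideal $\sm$ of $\Ga$. In particular $V$ is tame, that is, $\Ga$ is diagonalizable on $V$.
\item[(ii)] If $V_{\sm}\ne0$ and $W_{\sm}\neq0$ for some $\sm$, then $V\simeq W$.
\end{itemize}
\end{maintheorem}

The proof in \cite{FGR2} starts from the relations of \cite{NT} between quantum minors in the Yangian. It first establishes tameness, then passes by a functor to representations of a quiver with relations, and finally cancels arrows in the cycles of that quiver. A different approach, which covers all irreducible Gelfand-Tsetlin modules, goes through KLRW algebras and canonical bases \cite{KTWWY}, \cite{We}, \cite{SW}.

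Our argument needs no auxiliary algebra or category, and no commutation relation between raising and lowering operators. A product of Chevalley generators moves a tableau along walks. By inserting elements of $\Ga$ between the factors we can weight these walks by a polynomial. If the polynomial vanishes on all walks that do not close up, the resulting element of $U$ lies in $\Ga$. A non-critical walk that returns to its initial ideal does close up, so the Nullstellensatz supplies such a polynomial which leaves the relevant part of the action unchanged. This proves that $Uv\cap M_{\sm}=\Ga v$ for every non-critical module $M$ and every $v\in M_{\sm}$, and both (i) and (ii) follow at once.

Two of the ingredients come from earlier work. The use of $\Ga\otimes\Ga$ to remove unwanted shifts from an element of $U$ is a technique of Drozd, Futorny and Ovsienko, see \cite{DFO} and \cite[Lemma 5.2]{FO1}. It sees only the two ends of a walk, and our modification is to use a function of the whole walk. Proposition~\ref{prop-closed} is a case of Ovsienko's theorem that $\Ga$ is maximal commutative (see \cite{Ovs}, \cite{FO1}). We prove it directly, using the observation from \cite{EMV} (see also \cite{Ha}) that the Gelfand-Tsetlin difference operators preserve $\Ga$.

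Section 2 fixes notation and states the classical facts that we use. Walks are studied in Section 3, and the Main Theorem is proved in Section 4. Section 5, which is not needed for the Main Theorem, recalls how the $1$-singular classification follows.

\section{Gelfand-Tsetlin modules}

The algebra $\Ga$ is generated by the centers of $U(\gl_1)\subset\dots\subset U(\gl_n)$, and it contains the diagonal matrix units $E_{mm}$. The group $G=S_1\times\dots\times S_n$ acts on $T_n(\C)$ by permuting the entries within rows. The Harish-Chandra isomorphisms identify $\Ga$ with the algebra of $G$-invariant polynomial functions on $T_n(\C)$, see \cite{Zh}. Hence the maximal ideals of $\Ga$ are the ideals $\sm_L=\{\gamma\mid\gamma(L)=0\}$, and $\sm_L=\sm_{L'}$ exactly when $L'\in GL$.

A $U$-module $M$ is a \emph{Gelfand-Tsetlin module} if
\[
M=\bigoplus_{\sm}M_{\sm},\qquad M_{\sm}=\{v\in M\mid \sm^tv=0\text{ for some }t\}.
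\]
Its \emph{support} is the set of maximal ideals $\sm$ with $M_{\sm}\ne0$. Every vector of such a module generates a finite-dimensional $\Ga$-module.

Let $\delta_{mi}$ be the tableau with entry $1$ in position $(m,i)$ and $0$ elsewhere. The \emph{Chevalley generators} are $E_{m,m+1}$ and $E_{m+1,m}$ for $1\le m\le n-1$. The \emph{steps} of $E_{m,m+1}$ are $\delta_{m1},\dots,\delta_{mm}$, and the steps of $E_{m+1,m}$ are their negatives. To each step we attach the rational function
\[
A_{\pm\delta_{mi}}(L)=\mp\frac{\prod_{j=1}^{m\pm1}(l_{mi}-l_{m\pm1,j})}{\prod_{j\ne i}(l_{mi}-l_{mj})}.
\]
A tableau is \emph{standard} if its entries are integers and $l_{m+1,i}\ge l_{mi}>l_{m+1,i+1}$ for $1\le i\le m\le n-1$. The rows of a standard tableau are strictly decreasing, so all the functions $A_s$ are defined at it.

\begin{theorem}[\cite{GT}; see \cite{Zh}, \cite{Mo}]\label{thm-gt}
The finite-dimensional irreducible module with highest weight $\lambda\in\Z^n$ has a basis $\{T(L)\}$ indexed by the standard tableaux with $l_{ni}=\lambda_i-i+1$. For $\gamma\in\Ga$ and a Chevalley generator $X$,
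\[
\gamma\,T(L)=\gamma(L)\,T(L),\qquad X\,T(L)=\sum_{s}A_s(L)\,T(L+s),
\]
where $s$ runs over the steps of $X$, and the terms with $L+s$ not standard are omitted.
\end{theorem}

An element of $U$ that kills all these modules is zero. Indeed, the algebra of regular functions on $\mathrm{GL}_n(\C)$ is a direct sum of such modules, and $U$ acts faithfully on it by invariant differential operators. Recall also that $U$ has no zero divisors.

\section{Walks of tableaux}

\subsection{Non-critical walks}
A \emph{walk} of length $k\geq1$ is a sequence of tableaux $(L_0,\dots,L_k)$ in which every difference $L_r-L_{r-1}$ is a step. It is \emph{open} if $L_k\ne L_0$. The set $Z$ of open walks of length $k$ is a finite union of affine subspaces of $T_n(\C)^{k+1}$, one for each sequence of steps with nonzero sum.

\begin{lemma}\label{lem-walk}
If a walk $(L_0,\dots,L_k)$ consists of non-critical tableaux and $\sm_{L_k}=\sm_{L_0}$, then $L_k=L_0$.
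\end{lemma}

\begin{proof}
The $n$-th row never moves. Fix a row $m\le n-1$ and a coset of $\Z$ in $\C$. The entries of this row that lie in the coset occupy the same positions throughout the walk. The difference of two of them is always a nonzero integer and changes by at most $1$ at each step, so its sign is constant. Since $L_k\in GL_0$, the tableaux $L_0$ and $L_k$ have the same set of numbers in these positions. We have just seen that the numbers come in the same order.
\end{proof}

\begin{example}
For $n=3$, the walk with second rows $(0,1)$, $(1,1)$, $(1,0)$ is open and returns to its initial ideal. Its middle tableau is critical.
\end{example}

\subsection{Weighted words}
Fix a word $w=X_k\cdots X_1$ in the Chevalley generators, with $k\ge1$. Let $R=\Ga^{\otimes(k+1)}$, which is the algebra of $G^{k+1}$-invariant polynomial functions on $T_n(\C)^{k+1}$. Define a linear map $R\to U$, $\phi\mapsto w[\phi]$, by
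\[
w[\gamma_0\otimes\gamma_1\otimes\dots\otimes\gamma_k]=\gamma_kX_k\cdots\gamma_1X_1\gamma_0 .
\]
In particular $w[1]=w$.

\begin{proposition}\label{prop-closed}
If $\phi\in R$ vanishes on $Z$, then $w[\phi]\in\Ga$.
\end{proposition}

\begin{proof}
For a Chevalley generator $X$ and $f\in\Ga$, put $(D_Xf)(L)=\sum_sA_s(L)f(L+s)$, summed over the steps of $X$. This rational function is $G$-invariant, because $G$ permutes the summands. Its product with the Vandermonde determinant of the row moved by $X$ is a polynomial alternating in that row, and is therefore divisible by the determinant. Thus $D_Xf\in\Ga$.

For any $\phi\in R$ put
\begin{equation}\label{eq-gamma}
\gamma_\phi(L)=\sum\phi(L_0,\dots,L_k)\,A_{s_1}(L_0)\cdots A_{s_k}(L_{k-1}),
\end{equation}
where each $s_r$ runs over the steps of $X_r$, $L_0=L$ and $L_r=L_{r-1}+s_r$. For $\phi=\gamma_0\otimes\dots\otimes\gamma_k$ this equals $\gamma_0D_{X_1}(\gamma_1D_{X_2}(\cdots D_{X_k}(\gamma_k)\cdots))$. By linearity, $\gamma_\phi\in\Ga$ for all $\phi$.

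Now let $\phi$ vanish on $Z$. We show that $w[\phi]=\gamma_\phi$. Consider the nonzero element
\[
d=\prod_{m=1}^{n-1}\ \prod_{i,j}\ \prod_{c=-k}^{k}(l_{mi}-l_{m+1,j}+c)\in\Ga .
\]
If $L$ is standard and $d(L)\ne0$, then entries in adjacent rows of $L$ differ by more than $k$, so every walk of length $k$ from $L$ consists of standard tableaux. No terms are then omitted in Theorem~\ref{thm-gt}, and with the summation of \eqref{eq-gamma} we get
\[
w[\phi]\,T(L)=\sum\phi(L_0,\dots,L_k)\,A_{s_1}(L_0)\cdots A_{s_k}(L_{k-1})\,T(L_k)=\gamma_\phi(L)\,T(L),
\]
since only the walks with $L_k=L$ contribute. Hence $(w[\phi]-\gamma_\phi)\,d$ kills $T(L)$ for every standard $L$, whether or not $d(L)=0$. So this product is zero in $U$, and $w[\phi]=\gamma_\phi$.
\end{proof}

\section{Irreducible non-critical modules}

\begin{theorem}\label{thm-key}
Let $M$ be a non-critical Gelfand-Tsetlin module and let $v\in M_{\sm}$. Then $Uv\cap M_{\sm}=\Ga v$.
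\end{theorem}

\begin{proof}
Let $P\colon M\to M_{\sm}$ be the $\Ga$-linear projection. The words in the Chevalley generators span $U$ as a right module over $\C[E_{11},\dots,E_{nn}]\subset\Ga$. So it suffices to prove that $Pwv\in\Ga v$ for every $v\in M_{\sm}$ and every word $w=X_k\cdots X_1$ with $k\ge1$.

Define finite-dimensional $\Ga$-modules by $N_0=\Ga v$ and $N_r=\Ga X_rN_{r-1}$. Let $J_r\subset\Ga$ be the annihilator of $N_r$ for $r<k$, and let $J_k$ be the annihilator of $PN_k$. Let $J$ be the ideal of $R$ spanned by the tensors $\gamma_0\otimes\dots\otimes\gamma_k$ with $\gamma_r\in J_r$ for at least one $r$. By construction,
\begin{equation}\label{eq-kill}
Pw[\psi]v=0\qquad\text{for all }\psi\in J.
\end{equation}

Each $J_r$ contains a product of ideals from the support of $M$, while $J_0$ and $J_k$ contain a power of $\sm$. So if $(L_0,\dots,L_k)$ is a common zero of $J$, then all $L_r$ are non-critical and $\sm_{L_0}=\sm_{L_k}=\sm$. By Lemma~\ref{lem-walk}, $J$ has no common zero in $Z$. As $J$ consists of invariants, it has none in the Zariski closed set $G^{k+1}Z$ either.

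By the Nullstellensatz, $1=\phi+\psi$ for some polynomials $\phi,\psi$ on $T_n(\C)^{k+1}$ such that $\phi$ vanishes on $G^{k+1}Z$ and $\psi$ lies in the ideal generated by $J$. After averaging over $G^{k+1}$ we may assume that $\phi\in R$ and $\psi\in J$. Now \eqref{eq-kill} and Proposition~\ref{prop-closed} give
\[
Pwv=Pw[\phi]v+Pw[\psi]v=w[\phi]v\in\Ga v.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the Main Theorem]
(i) If $V_{\sm}\ne0$, choose $v\ne0$ in $V_{\sm}$ with $\sm v=0$. Since $Uv=V$, Theorem~\ref{thm-key} gives $V_{\sm}=\Ga v=\C v$.

(ii) Choose nonzero $v\in V$ and $v'\in W$ killed by $\sm$. The module $M=V\oplus W$ is non-critical, so its submodule $N$ generated by $(v,v')$ satisfies $N\cap M_{\sm}=\C(v,v')$. Thus $N$ contains neither $(v,0)$ nor $(0,v')$, and $N\cap V=N\cap W=0$ by irreducibility. The projections of $N$ to $V$ and to $W$ are therefore injective. They are nonzero, hence surjective, and $V\simeq N\simeq W$.
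\end{proof}

\section{Classification of irreducible $1$-singular modules}

For completeness we include the application made in \cite{FGR2}, following the argument given there. Let $L$ be $1$-singular, and let $\mathcal S$ be the set of ideals $\sm_{L'}$ with $L'$ obtained from $L$ by finitely many steps. For $\sn\in\mathcal S$ put $e(\sn)=1$ if $\sn$ is critical and $e(\sn)=2$ otherwise. We use two known results.
\begin{itemize}
\item[(a)] The Gelfand-Tsetlin module $V(L)$ of \cite{FGR1} has finite length and support $\mathcal S$, and $\dim V(L)_{\sn}=e(\sn)$ for $\sn\in\mathcal S$.
\item[(b)] The support of an irreducible Gelfand-Tsetlin module is contained in $\mathcal S$ as soon as it meets $\mathcal S$. For $\sn\in\mathcal S$, the sum of $\dim S_{\sn}$ over all isomorphism classes of irreducible Gelfand-Tsetlin modules $S$ is at most $e(\sn)$. See \cite[Section 4]{FO2} and \cite[Section 1.2]{We}.
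\end{itemize}

\begin{corollary}[\cite{FGR2}]
Every irreducible Gelfand-Tsetlin module $M$ with $\sm=\sm_L$ in its support is a composition factor of $V(L)$.
\end{corollary}

\begin{proof}
Suppose that $M$ is not a composition factor. By (a), each ideal in the support of $M$ also lies in the support of a composition factor of $V(L)$, so it is non-critical by (b). Thus $M$ is non-critical and $e(\sm)=2$. By (b) again, $V(L)$ has up to isomorphism only one composition factor $S$ with $S_{\sm}\ne0$, and $\dim S_{\sm}=1$. Hence $S$ occurs twice in $V(L)$. Critical ideals have multiplicity at most $1$ in $V(L)$, so $S$ is non-critical. The Main Theorem now gives $M\simeq S$, a contradiction.
\end{proof}

\end{document}
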